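\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Frobenius splittings lift order by order]{Frobenius splittings lift order by order in $\Q$-Gorenstein rings}
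\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Polstra and Simpson on the deformation of $F$-purity in $\Q$-Gorenstein rings of arbitrary index. A splitting of $R/(f)$ is lifted modulo one power of $f$ at a time, and a single commutative square shows that no obstruction occurs.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm)$ be an $F$-finite local ring of characteristic $p>0$. Such a ring is \emph{$F$-pure} when its Frobenius map $R\to F_*R$ splits. The deformation problem asks whether $R$ inherits this property from its quotient by a non-zero-divisor $f\in\fm$. Fedder proved that it does if $R$ is Gorenstein, and that it need not in general \cite{Fed83}; see also \cite{Sin99}. Hara and Watanabe \cite{HW02} and Schwede \cite{Sch09} treated $\Q$-Gorenstein rings of index prime to $p$. Polstra and Simpson then removed the condition on the index \cite[Theorem~A]{PS}. The purpose of this article is to give a simpler proof of their result.

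\begin{Theoremx}[Theorem~\ref{thm:deform}]\label{thm:A}
Let $(R,\fm)$ be an $F$-finite $\Q$-Gorenstein local ring of characteristic $p>0$, and let $f\in\fm$ be a non-zero-divisor. If $R/(f)$ is $F$-pure and satisfies $(G_1)$ and $(S_2)$, then $R$ is $F$-pure.
\end{Theoremx}

The proof in \cite{PS} reduces to the case of index prime to $p$ by means of a cyclic cover; see \cite[\S5.2]{MP} for a textbook treatment of the problem. Polstra, Simpson and Tucker later found a proof without covers, which also allows a boundary divisor and rings that are only excellent \cite[Theorem~A]{PST}. Both proofs turn on a depth estimate: if $D$ is a divisor of $p$-power order, then $R(D)/fR(D)$ is $(S_2)$. This is proved within an induction on dimension, starting from the Gorenstein case, and it uses the finite generation of $H^2_\fm(R(D))$. A further argument, which compares the canonical classes of $R$ and $R/(f)$, converts the estimate into $F$-purity.

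The proof given here does without the depth estimate, and so without the induction and the finiteness theorem. It uses no cyclic cover, no adjunction formula, and no previously known case of Theorem~\ref{thm:A}. For a suitable $e$, the maps $F^e_*R\to R/(f^n)$ are the sections of a line bundle of $p$-power order over a thickening of $V(f)$ in the Gorenstein locus. Sections of the trivial bundle extend from each thickening to the next. Lemma~\ref{lem:root} shows that this property passes from the $p$th power of a line bundle to the bundle itself. A splitting of $R/(f)$ therefore lifts modulo every power of $f$, and that is enough.

Several ideas are borrowed. Trivializing a class of $p$-power order by Frobenius, and using the splitting of $R/(f)$ to see that no cohomology is lost, is the idea behind the depth estimate in \cite{PS} and \cite[\S2]{PST}, which are the closest predecessors of this article. The description of splittings as sections of a power of the anticanonical bundle, and their use to obtain injections on cohomology, go back to Mehta and Ramanathan \cite{MR85}. Passing through all thickenings of a divisor is Grothendieck's method for Lefschetz theorems \cite{SGA2}; compare \cite{BdJ} for local Picard groups and \cite{HMS14} for the deformation of $F$-injectivity. What is added here is Lemma~\ref{lem:root}, and the observation that it can be applied directly to the maps $F^e_*R\to R/(f^n)$.

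The splitting of $R$ that we obtain is compatible with $(f)$. This yields in a few lines the second theorem of \cite{PS}, on $\fm$-adic stability in the sense of De~Stefani and Smirnov \cite{DSS}, without its Cohen--Macaulay hypothesis. The statement can also be deduced from \cite[Theorem~A]{PST}, and we do not claim it as new.

\begin{Theoremx}[Theorem~\ref{thm:stable}]\label{thm:B}
Under the hypotheses of Theorem~\ref{thm:A}, the ring $R/(f+\epsilon)$ is $F$-pure for every $\epsilon\in\fm^{[p]}$, and hence for every $\epsilon$ in a sufficiently high power of $\fm$.
\end{Theoremx}

\subsection{Notation and conventions}

Rings and schemes are Noetherian and of characteristic $p>0$. We write $F^e_*$ for restriction of scalars along the $e$th iterate of Frobenius, and $\fm^{[p]}$ for the ideal generated by the $p$th powers of the elements of $\fm$. An $F$-finite local ring $R$ is $F$-pure if and only if, for one (equivalently, every) $e\geq1$, some $R$-linear map $F^e_*R\to R$ sends $F^e_*1$ to a unit.

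A ring is $(G_1)$ if its localizations at primes of height at most one are Gorenstein. An $F$-finite local ring $R$ is a quotient of a regular local ring \cite[Remark~13.6]{Gab04}, so it has a canonical module $\omega_R$ and its Gorenstein locus is open. As in \cite{PS}, we call $R$ \emph{$\Q$-Gorenstein} if it is $(G_1)$ and $(S_2)$ and the reflexive hull of $\omega_R^{\otimes N}$ is isomorphic to $R$ for some $N\geq1$. Neither normality nor the Cohen--Macaulay property is assumed.

For a line bundle $\cL$ we abbreviate $\cL^{\otimes m}$ to $\cL^m$ and $\cL/f^n\cL$ to $\cL/f^n$.

\section{Preliminary results}

\subsection{$\Q$-Gorenstein rings and the Gorenstein locus}

We use three standard facts about an $F$-finite local ring $R$.

\begin{enumerate}
\item[(a)] If $U\subseteq\Spec R$ is open and $M$ is a finitely generated module with $\depth M_\fp\geq2$ for all $\fp\in\Supp M\setminus U$, then $M\to H^0(U,\widetilde M)$ is bijective \cite[Expos\'e~III, \S3]{SGA2}.
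\item[(b)] One has $\Hom_R(F^e_*R,\omega_R)\cong F^e_*\omega_R$, and $(\omega_R)_\fp$ is a canonical module of $R_\fp$ whenever it is nonzero \cite[Chapter~V]{Har66}.
\item[(c)] If $R$ is Gorenstein, then $\Ext^1_R(F^e_*R,R)=0$, because $F^e_*R$ is a maximal Cohen--Macaulay module \cite[Theorem~3.3.10]{BH93}.
\end{enumerate}

They translate the problem into one about a line bundle.

\begin{lemma}\label{lem:dictionary}
Let $(R,\fm)$ be an $F$-finite $\Q$-Gorenstein local ring with Gorenstein locus $U\subseteq\Spec R$. Let $f\in\fm$ be a non-zero-divisor such that $R/(f)$ is $(G_1)$ and $(S_2)$.
\begin{enumerate}
\item The natural map $R/(f^n)\to H^0(U,\cO_U/f^n)$ is bijective for all $n\geq1$.
\item There are $q=p^e>1$, a line bundle $\cL$ on $U$ with $\cL^q\cong\cO_U$, and isomorphisms
\[
\Hom_R\bigl(F^e_*R,R/(f^n)\bigr)\cong H^0(U,\cL/f^{nq}),\qquad n\geq1,
\]
that commute with the reduction maps from $n+1$ to $n$.
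\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\fp\in V(f)\setminus U$. Since $R_\fp$ is not Gorenstein, neither is $R_\fp/(f)$. The latter therefore has dimension at least $2$ by $(G_1)$, and so depth at least $2$ by $(S_2)$. As $\depth R_\fp/(f^n)=\depth R_\fp-1$ is independent of $n$, fact (a) applies to $R/(f^n)$.

(2) The module $\omega_R$ has full support, since a reflexive power of it is isomorphic to $R$. By (b) it restricts to a line bundle $\omega$ on $U$, and $\omega^N\cong\cO_U$ for some $N\geq1$. Write $N=p^am$ with $p\nmid m$, and choose $e>a$ such that $m$ divides $p^e-1$. Put $q=p^e$ and $\cL=\omega^{1-q}$. Then $N$ divides $q(q-1)$, so $\cL^q\cong\cO_U$. By (b) and the projection formula,
\[
\cH:=\sHom(F^e_*\cO_U,\cO_U)\cong\sHom(F^e_*\cO_U,\omega)\otimes\omega^{-1}\cong(F^e_*\omega)\otimes\omega^{-1}\cong F^e_*\cL .
\]
By (c) we have $\sExt^1(F^e_*\cO_U,\cO_U)=0$. Applying $\sHom(F^e_*\cO_U,-)$ to the exact sequence $0\to\cO_U\xrightarrow{f^n}\cO_U\to\cO_U/f^n\to0$ thus gives isomorphisms
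\[
\sHom(F^e_*\cO_U,\cO_U/f^n)\cong\cH/f^n\cH\cong F^e_*(\cL/f^{nq}),
\]
which commute with reduction. Now take global sections. On the left one obtains $\Hom_R\bigl(F^e_*R,H^0(U,\cO_U/f^n)\bigr)$, which is $\Hom_R(F^e_*R,R/(f^n))$ by (1).
\end{proof}

\subsection{Lifting sections from a Frobenius split divisor}

Let $U$ be a scheme, let $f\in H^0(U,\cO_U)$ be a non-zero-divisor on $\cO_U$, and let $V\subseteq U$ be the subscheme defined by $f$. Call a line bundle $\cL$ on $U$ \emph{unobstructed} if
\[
H^0(U,\cL/f^{n+1})\longrightarrow H^0(U,\cL/f^n)
\]
is surjective for all $n\geq1$. In view of the exact sequence
\[
0\to\cL/f\xrightarrow{\ f^n\ }\cL/f^{n+1}\to\cL/f^n\to0,
\]
this holds if and only if $f^n\colon H^1(U,\cL/f)\to H^1(U,\cL/f^{n+1})$ is injective for all $n\geq1$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:root}
Suppose that $\cO_V\to F_*\cO_V$ splits. If $\cL^p$ is unobstructed, then so is $\cL$.
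\end{lemma}

\begin{proof}
The map $\cL\to\cL^p$, $s\mapsto s^p$, is additive and carries $f^j\cL$ into $f^{jp}\cL^p$. Since $(n+1)p\geq np+1$ and $(f^ns)^p=f^{np}s^p$, it induces a commutative square of abelian groups
\[
\begin{tikzcd}[column sep=large]
H^1(U,\cL/f)\arrow[r,"f^n"]\arrow[d] & H^1(U,\cL/f^{n+1})\arrow[d]\\
H^1(U,\cL^p/f)\arrow[r,"f^{np}"] & H^1(U,\cL^p/f^{np+1}).
\end{tikzcd}
\]
The left arrow is injective, because it is induced by the split map $\cO_V\to F_*\cO_V$ tensored with $\cL|_V$. The bottom arrow is injective because $\cL^p$ is unobstructed. Hence the top arrow is injective.
\end{proof}

\section{Deformation and perturbation of $F$-purity}

\subsection{Splittings lift in $\Q$-Gorenstein rings}

The plan is to lift a map $F^e_*R\to R/(f)$ to the $f$-adic completion of $R$ using the two lemmas, and then to return to $R$ by flatness.

\begin{theorem}\label{thm:deform}
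Let $(R,\fm)$ be an $F$-finite $\Q$-Gorenstein local ring, and let $f\in\fm$ be a non-zero-divisor such that $R/(f)$ is $F$-pure, $(G_1)$ and $(S_2)$. Then for some $e\geq1$, every $R$-linear map $\varphi\colon F^e_*R\to R/(f)$ lifts to an $R$-linear map $\Phi\colon F^e_*R\to R$. In particular, $R$ is $F$-pure.
\end{theorem}

\begin{proof}
Take $U$, $q=p^e$ and $\cL$ as in Lemma~\ref{lem:dictionary}. The subscheme $V\subseteq U$ defined by $f$ is open in $\Spec R/(f)$, so $\cO_V\to F_*\cO_V$ splits. The bundle $\cL^q\cong\cO_U$ is unobstructed by Lemma~\ref{lem:dictionary}(1). Applying Lemma~\ref{lem:root} $e$ times, we find that $\cL$ is unobstructed. By Lemma~\ref{lem:dictionary}(2), each of the maps
\[
\Hom_R\bigl(F^e_*R,R/(f^{n+1})\bigr)\longrightarrow\Hom_R\bigl(F^e_*R,R/(f^n)\bigr)
\]
is then surjective. Thus $\varphi$ lifts to a map $\widehat\varphi\colon F^e_*R\to\widehat R:=\varprojlim R/(f^n)$.

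Since $\widehat R$ is flat over $R$ and $F^e_*R$ is finitely presented, we have
\[
\Hom_R(F^e_*R,\widehat R)=\widehat R\otimes_R\Hom_R(F^e_*R,R).
\]
Write $\widehat\varphi=\sum a_i\Phi_i$ with $a_i\in\widehat R$ and $\Phi_i\in\Hom_R(F^e_*R,R)$, and choose $r_i\in R$ with the same image as $a_i$ in $R/(f)$. Then $\Phi=\sum r_i\Phi_i$ lifts $\varphi$.

Finally, let $\varphi$ be the composite of $F^e_*R\to F^e_*(R/(f))$ with a splitting $F^e_*(R/(f))\to R/(f)$. Then $\Phi(F^e_*1)\in1+(f)$ is a unit, so $R$ is $F$-pure.
\end{proof}

\subsection{Stability holds without the Cohen--Macaulay hypothesis}

What remains is the standard perturbation of a compatible splitting; compare \cite{DSS}.

\begin{theorem}\label{thm:stable}
Under the hypotheses of Theorem~\ref{thm:deform}, the ring $R/(f+\epsilon)$ is $F$-pure for every $\epsilon\in\fm^{[p]}$.
\end{theorem}

\begin{proof}
The map $\Phi$ from the end of the preceding proof sends $F^e_*1$ to a unit $u$ and $F^e_*(fR)$ into $fR$. Composing it with $F_*R\to F^e_*R$, $F_*r\mapsto F^e_*r^{p^{e-1}}$, we may assume that $e=1$. As $f$ is a non-zero-divisor, the formula
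\[
\Psi(F_*r)=f^{-1}\Phi(F_*(fr))
\]
defines an $R$-linear map $\Psi\colon F_*R\to R$, and $\Psi(F_*f^{p-1})=u$.

Put $g=f+\epsilon$. We have $g^{p-1}-f^{p-1}\in\fm^{[p]}$ and $\Psi(F_*\fm^{[p]})\subseteq\fm$, so $\Psi(F_*g^{p-1})$ is a unit. The map $F_*r\mapsto\Psi(F_*(g^{p-1}r))$ carries $F_*(gR)$ into $gR$. It therefore induces a map $F_*(R/(g))\to R/(g)$ that sends $F_*1$ to a unit.
\end{proof}

\end{document}
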